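\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathscr L}
\newcommand{\hN}{\widehat N}
\newcommand{\bu}{\bar u}
\newcommand{\Esq}{E_{\rm sq}}

\title[Conditional entropy and squashed entanglement]
{Sharp conditional entropy inequalities and squashed entanglement for
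quantum-limited Gaussian channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the least output conditional entropy of the quantum-limited attenuator
and amplifier, on any number of modes, among all inputs with a given mean photon
number and a given entropy conditioned on an arbitrary quantum memory. From this
we obtain the exact squashed entanglement of every state produced by sending half
of a two-mode squeezed vacuum through one of these channels, which proves a
conjecture of De Palma. It follows that the Takeoka--Guha--Wilde bound is the
exact squashed entanglement of the pure-loss channel at every input energy. The
proof develops the intertwining method of Carlen and Maas, with a gradient whose
twist is adapted to the state and to the metric.
\end{abstract}

\maketitle

\centerline{Keywords: conditional entropy, Gaussian channel, intertwining, squashed entanglement.}
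\centerline{Subject Classification Numbers: 81P45, 81P42, 81S22, 94A17}

\section{Introduction}

The {\em squashed entanglement} \cite{CW,Sh2} of a state $\omega$ of two systems
$A$ and $B$ is
\begin{equation}\label{esq}
\Esq(\omega)=\tfrac12\inf I(A;B|M)\ ,
\end{equation}
where the conditional mutual information is minimized over all extensions of
$\omega$ to a third quantum system $M$. It is an additive entanglement measure,
and it bounds the rate at which secret key can be distilled. Every extension
gives an upper bound in \eqref{esq}. Sharp lower bounds are rare, because they
must hold for all quantum systems $M$.

The basic example in optical communication is the state obtained by sending half
of a two-mode squeezed vacuum through a pure-loss channel or a quantum-limited
amplifier. These states form a family $\gamma(p,q)$, where $p\ge q\ge0$ are the
mean photon numbers of the two modes. With $g(x)=(x+1)\log(x+1)-x\log x$, it is
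known that
\begin{equation}\label{known}
\log\frac{p+q+1}{p-q+1}\ \le\ \Esq(\gamma(p,q))\ \le\
g\Big(\frac{p+q}2\Big)-g\Big(\frac{p-q}2\Big)\ .
\end{equation}
The upper bound comes from an extension introduced by Takeoka, Guha and Wilde
\cite{TGW}. The lower bound is due to De Palma \cite{DP}, who used it to find the
squashed entanglement of the two channels at infinite input energy, and who
conjectured that the upper bound in \eqref{known} is the true value. The two
sides of \eqref{known} are the integrals of $(x+\frac12)^{-1}$ and of
$\log(1+1/x)$ over the same interval, so they differ whenever $q>0$. We prove the
conjecture in Theorem~\ref{squash}. Theorem~\ref{channel} then gives the squashed
entanglement of both channels at every finite energy.

These results rest on an entropy inequality, Theorem~\ref{main}. Let $R$ consist
of $n$ bosonic modes with $N$ photons per mode on average, let $M$ be any quantum
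system, and write
\[
\tfrac1n S(R|M)=g(N-x)-g(x)\ ,\qquad 0\le x\le N\ .
\]
We show that after $R$ passes through the quantum-limited amplifier with gain
$\kappa$, the conditional entropy per mode is at least
\[
g(\kappa N+\kappa-1-x)-g(x)\ .
\]
There is a companion inequality for the attenuator. Both are attained for all
admissible values of the data.

Without the memory $M$, problems of this type are now well understood. De Palma,
Trevisan and Giovannetti \cite{DTG} treated the one-mode attenuator, and the
multimode case follows from the recently proved entropy photon-number inequality
\cite{OA}. See also \cite{BM2}, and \cite{GA} for the entanglement cost of
Gaussian states. Conditioning on a quantum system is not an average over
unconditioned states, and $S(R|M)$ can be negative, so unconditional bounds do
not transfer to our setting. With a quantum memory, the strongest inequalities
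known to us are the conditional entropy power inequalities of De Palma and
Trevisan \cite{DT} and of De Palma and Huber \cite{DH}, which build on the work
of K\"onig and Smith \cite{KS}. They do not take the energy into account. The
lower bound in \eqref{known} is derived from \cite{DT}, and the bounds of
\cite{DT} for our two channels are the limits of ours as $N\to\infty$.

Our starting point is the method by which Carlen and Maas \cite{CM} obtained the
sharp rate of entropy decay for the Bose Ornstein--Uhlenbeck semigroup. They
write the entropy production as the squared length of a twisted gradient
$e^{-\omega/2}a\rho-e^{\omega/2}\rho a$ in a monotone metric. The gradient
intertwines with the semigroup and the metric contracts, so the entropy
production decays. In \cite{CM} the twist $\omega$ is fixed by the invariant
state. Here we split the metric into a one-parameter family of simpler ones and
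choose, for each of them, the twist that suits the given state. The memory plays
no part in this argument. The outcome is a logarithmic Sobolev inequality for
$S(R|M)$, Theorem~\ref{lsi}, in which the Fisher information is a function on
$(0,1)$ instead of a number. The energy restricts the shape of this function, and
the remaining extremal problem can be solved exactly.

Several other ingredients are borrowed. The splitting of the metric goes back to
Lesniewski and Ruskai \cite{LR}, and Beigi and Mehrabi \cite{BM1} used such a
splitting to prove Fisher information inequalities for bosonic convolutions.
Integrating an inequality of this kind along a flow is the idea of Stam
\cite{St}. The passage from entropy production to output entropy follows
\cite{DTG}, and the reduction of \eqref{esq} to two output conditional entropies
follows \cite{TGW,DP}. We do not treat channels with thermal noise, and the
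squashed entanglement of a general Gaussian state is not determined here.

\subsection{Preliminary definitions and notation}

The system $R$ has annihilation operators $a_1,\dots,a_n$ and number operator
$\hN=\sum_ja_j^*a_j$. The Hilbert space of $M$ is separable and otherwise
arbitrary. All states $\rho$ of $RM$ are assumed to have a finite photon number
per mode, $N(\rho)=\frac1n\tr[\rho\hN]$. The thermal state of $R$ with $N$ photons
per mode is denoted by $\theta_N$. Its entropy is $ng(N)$.

The {\em attenuator} $\cE_\eta$, $0<\eta\le1$, mixes each mode with a vacuum mode
in a beam splitter of transmissivity $\eta$. The {\em amplifier} $\cA_\kappa$,
$\kappa\ge1$, does the same with a two-mode squeezer of gain $\kappa$. Both act
as the identity on $M$. We have $\cE_{e^{-t}}=e^{t\cL_-}$ and
$\cA_{e^t}=e^{t\cL_+}$, where
\[
\cL_-\rho=\sum_j\big(a_j\rho a_j^*-\tfrac12\{a_j^*a_j,\rho\}\big)\ ,\qquad
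\cL_+\rho=\sum_j\big(a_j^*\rho a_j-\tfrac12\{a_ja_j^*,\rho\}\big)\ .
\]
They map thermal states to thermal states, and
\begin{equation}\label{energy}
N(\cE_\eta\rho)=\eta N(\rho)\ ,\qquad N(\cA_\kappa\rho)+1=\kappa\,(N(\rho)+1)\ .
\end{equation}

The conditional entropy is $S(R|M)=S(\rho_R)-D(\rho\|\rho_R\otimes\rho_M)$, which
equals $S(\rho)-S(\rho_M)$ when $S(\rho_M)<\infty$. We write
\[
s(\rho)=\tfrac1nS(R|M)\ .
\]
We use the following standard facts; see \cite{Ku,Sh1,Wi}.

\smallskip
\noindent{\it (i)} $|S(R|M)|\le S(\rho_R)\le ng(N(\rho))$, and the second
inequality is strict unless $\rho_R$ is thermal.

\smallskip
\noindent{\it (ii)} Conditional entropy is additive on tensor products, and
$S(R|M)+S(R|P)=0$ in every pure state of $RMP$.

\smallskip
\noindent{\it (iii)} $S(R|M)$ is continuous in trace norm on each set of states
on which $N(\rho)$ is bounded.

\begin{defi}[Regular state]
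A state $\rho$ of $RM$ is {\em regular} if $M$ is finite-dimensional and
$c\,\theta_E\otimes\one\le\rho\le C\,\theta_E\otimes\one$ for some $E,c,C>0$.
\end{defi}

Regular states are faithful and have finite moments of all orders, and both
channels preserve regularity. We work with regular states until
Section~\ref{sec:output}, where the restriction is removed.

\section{Twisted gradients and entropy production}

Let $\rho=\sum_k\lambda_k|\psi_k\rangle\langle\psi_k|$ be a faithful state, and
write $X_{kl}=\langle\psi_k,X\psi_l\rangle$. For $u\in(0,1)$ put $\bu=1-u$, and
for trace class $X$ define
\[
Q_u(\rho;X)=\sum_{k,l}\frac{|X_{kl}|^2}{\bu\lambda_k+u\lambda_l}\ .
\]
The integral of $(\bu\lambda_k+u\lambda_l)^{-1}$ over $u$ is the reciprocal of the
logarithmic mean of $\lambda_k$ and $\lambda_l$. Thus $\int_0^1Q_u\dd u$ is the
quadratic form of the non-commutative division by $\rho$ used in \cite{CM}. Each
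$Q_u$ is itself monotone \cite{LR}. We recall the proof, which is valid in
infinite dimensions.

\begin{lm}\label{mono}
Let $\Phi$ be a quantum channel, and let $\rho$ and $\Phi\rho$ be faithful. Then
$Q_u(\Phi\rho;\Phi X)\le Q_u(\rho;X)$.
\end{lm}

\begin{proof}
Completing the square in each matrix entry shows that
\[
Q_u(\rho;X)=\sup_Z\Big\{2\,{\rm Re}\,\tr[Z^*X]-\bu\,\tr[\rho ZZ^*]-u\,\tr[\rho Z^*Z]\Big\}\ ,
\]
where $Z$ ranges over the bounded operators. Let $Z$ be a test operator for
$(\Phi\rho,\Phi X)$. By the Schwarz inequality for the unital completely positive
map $\Phi^\dagger$, the test operator $\Phi^\dagger Z$ for $(\rho,X)$ gives a
value at least as large.
\end{proof}

\begin{defi}[Fisher profile]
For a regular state $\rho$, let $m$ be the measure on $(0,\infty)$ given by
\[
m=\frac1n\sum_{j=1}^n\sum_{k,l}|(a_j)_{kl}|^2\,\lambda_l\ \delta_{\lambda_k/\lambda_l}\ .
\]
The {\em Fisher profile} of $\rho$ is the function
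\begin{equation}\label{profile}
\cI_\rho(u)=\frac1n\sum_jQ_u(\rho;[a_j,\rho])=\int\frac{(r-1)^2}{\bu r+u}\dd m(r)\ ,
\qquad 0<u<1\ .
\end{equation}
Its reciprocal is denoted by $K_\rho(u)$.
\end{defi}

The eigenvectors of $\rho$ lie in the domain of every power of $\hN$. Summing
over $k$ first, or over $l$ first, we find
\begin{equation}\label{moments}
\int\dd m=N(\rho)\ ,\qquad \int r\dd m=\frac1n\sum_j\tr[\rho\,a_ja_j^*]=N(\rho)+1\ .
\end{equation}
In particular $\int(r-1)\dd m=1$, and $0<\cI_\rho(u)<\infty$. For example,
$K_{\theta_N}(u)=N+\bu$.

\begin{defi}[Twisted gradient]
For $y\in\R$, let $\nabla_{j,y}\,\rho=a_j\rho+y[a_j,\rho]$.
\end{defi}

For $y>0$ this is a multiple of $e^{-\omega/2}a_j\rho-e^{\omega/2}\rho a_j$ with
$e^\omega=y/(1+y)$, and it vanishes at $\theta_y$. Negative values of $y$ will
also be needed.

\begin{lm}\label{length}
For regular $\rho$, $u\in(0,1)$ and $y\in\R$,
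\begin{equation}\label{lengtheq}
\frac1n\sum_jQ_u(\rho;\nabla_{j,y}\,\rho)=N(\rho)-\bu-2y+(\bu+y)^2\,\cI_\rho(u)\ .
\end{equation}
In particular, $K_\rho(u)\le N(\rho)+\bu$.
\end{lm}

\begin{proof}
With $r=\lambda_k/\lambda_l$, the $k,l$ entry of $\nabla_{j,y}\,\rho$ is
$(a_j)_{kl}\lambda_l(1-y(r-1))$. Hence the left side of \eqref{lengtheq} is
\[
\int\frac{\big[(\bu r+u)-(\bu+y)(r-1)\big]^2}{\bu r+u}\dd m(r)\ .
\]
Expand the square and use \eqref{moments}. For the last claim, take
$y=K_\rho(u)-\bu$ and note that the left side of \eqref{lengtheq} is non-negative.
\end{proof}

The profile determines the entropy production of both semigroups. Put
$\ell_+(u)=u$ and $\ell_-(u)=\bu$, and define
\begin{equation}\label{prod}
\cD_\pm(\rho)=\pm1+\int_0^1\ell_\pm(u)\,\cI_\rho(u)\dd u\ .
\end{equation}
The following identity of de Bruijn type is proved in Appendix~\ref{app}.

\begin{lm}\label{bruijn}
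Let $\rho$ be regular and let $\rho_t=e^{t\cL_\pm}\rho$. Then $\cD_\pm(\rho)$ is
finite, $t\mapsto s(\rho_t)$ is locally Lipschitz on $[0,\infty)$, and
$\frac{\rm d}{{\rm d}t}s(\rho_t)=\cD_\pm(\rho_t)$ for almost every $t$.
\end{lm}

\section{Intertwining and a logarithmic Sobolev inequality}

The attenuator intertwines with the whole family of twisted gradients, provided
that the twist is allowed to move.

\begin{lm}[Intertwining]\label{inter}
For regular $\rho$ and all $y\in\R$,
\[
\cE_\eta(\nabla_{j,y}\,\rho)=\eta^{-1/2}\,\nabla_{j,\eta y}\,\cE_\eta\rho\ .
\]
\end{lm}

\begin{proof}
Write $\cE_\eta X=\tr_{\rm env}[VXV^*]$, where $V$ is the beam splitter isometry.
Let $e_j$ be the annihilation operators of the environment, and put
$c_j=\sqrt\eta\,a_j+\sqrt{1-\eta}\,e_j$. Then
\[
a_jV=\sqrt\eta\,Va_j\ ,\qquad Va_j=c_jV\ ,\qquad Va_j^*=c_j^*V\ .
\]
The first relation gives $\cE_\eta(a_j\rho)=\eta^{-1/2}a_j\cE_\eta\rho$. The other
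two give $V[a_j,\rho]V^*=[c_j,V\rho V^*]$. Since $V\rho V^*$ has finite moments of
all orders, its commutator with $e_j$ has zero partial trace. Therefore
$\cE_\eta[a_j,\rho]=\sqrt\eta\,[a_j,\cE_\eta\rho]$, and the claim follows by
linearity.
\end{proof}

\begin{lm}\label{stam}
For regular $\rho$ and all $u\in(0,1)$,
\[
K_{\cE_\eta\rho}(u)\ \ge\ \eta K_\rho(u)+(1-\eta)\bu\ .
\]
\end{lm}

\begin{proof}
Apply Lemma~\ref{mono} with $X=\nabla_{j,y}\,\rho$ and average over $j$. By
Lemmas~\ref{length} and~\ref{inter}, with $N=N(\rho)$,
\[
\eta^{-1}\Big(\eta N-\bu-2\eta y+(\bu+\eta y)^2\cI_{\cE_\eta\rho}(u)\Big)
\le N-\bu-2y+(\bu+y)^2\cI_\rho(u)\ .
\]
This simplifies to
\[
(\bu+\eta y)^2\,\cI_{\cE_\eta\rho}(u)\le\eta(\bu+y)^2\,\cI_\rho(u)+(1-\eta)\bu\ .
\]
Now choose $y=K_\rho(u)-\bu$. Then $\bu+\eta y$ and the right side are both equal
to the positive number $\eta K_\rho(u)+(1-\eta)\bu$.
\end{proof}

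\begin{thm}[Conditional logarithmic Sobolev inequality]\label{lsi}
For every regular state,
\begin{equation}\label{lsieq}
s(\rho)\ \ge\ \int_0^1\log\frac{K_\rho(u)}{\bu}\dd u\ .
\end{equation}
\end{thm}

\begin{proof}
The integrand lies between $-\bu\,\cI_\rho(u)$ and $\log(1+N(\rho)/\bu)$, so it is
integrable by Lemma~\ref{bruijn}. Let $\rho_t=\cE_{e^{-t}}\rho$ and
$y(u)=K_\rho(u)-\bu$. By Lemmas~\ref{bruijn} and~\ref{stam}, for almost every $t$,
\[
-\frac{\rm d}{{\rm d}t}s(\rho_t)=\int_0^1\Big(1-\frac{\bu}{K_{\rho_t}(u)}\Big)\dd u
\ \ge\ \int_0^1\frac{e^{-t}y(u)}{\bu+e^{-t}y(u)}\dd u\ .
\]
For fixed $u$, the last integrand has constant sign in $t$, and its integral over
$[0,\infty)$ is $\log(K_\rho(u)/\bu)$. Hence Fubini's theorem applies. Since
$|s(\rho_t)|\le g(e^{-t}N(\rho))\to0$, integration in $t$ yields \eqref{lsieq}.
\end{proof}

\section{Examples}\label{sec:examples}

We describe the states that will turn out to be extremal. Let $A$ and $B$ be
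single modes with annihilation operators $a$ and $b$. All states in this section
are centered and Gaussian, and all second moments that are not determined by
those listed are zero.

\subsection{Squeezed thermal light}

For $p\ge q\ge0$, let $\gamma(p,q)$ be the state with
\[
\langle a^*a\rangle=p\ ,\qquad\langle b^*b\rangle=q\ ,\qquad
\langle ab\rangle=\sqrt{(p+1)q}\ .
\]
The state $\gamma(p,p)$ is the two-mode squeezed vacuum. Comparing second moments
shows that
\begin{equation}\label{normal}
\gamma(p,q)=U_\kappa\big(\theta_{p-q}\otimes|0\rangle\langle0|\big)U_\kappa^*\ ,
\qquad\kappa=\frac{p+1}{p-q+1}\ ,
\end{equation}
where $U_\kappa$ is the two-mode squeezer of gain $\kappa$. Thus $\gamma(p,q)$ has
entropy $g(p-q)$, and
\begin{equation}\label{gammaent}
S(A|B)=g(p-q)-g(q)\ ,\qquad S(B|A)=g(p-q)-g(p)\ .
\end{equation}
The family is closed under amplification of $A$ and attenuation of $B$. For any
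$\kappa\ge1$ and $0<\eta\le1$,
\begin{equation}\label{closed}
(\cA_\kappa\otimes{\rm id})\gamma(p,q)=\gamma(\kappa p+\kappa-1,q)\ ,\qquad
({\rm id}\otimes\cE_\eta)\gamma(p,q)=\gamma(p,\eta q)\ .
\end{equation}

\subsection{Split thermal light}

For $p,q\ge0$, let $\chi(p,q)$ be the state with $\langle a^*a\rangle=p$,
$\langle b^*b\rangle=q$ and $\langle a^*b\rangle=\sqrt{pq}$. It arises from
$\theta_{p+q}\otimes|0\rangle\langle0|$ by a beam splitter, and so
\begin{equation}\label{chient}
S(A|B)=g(p+q)-g(q)\ ,\qquad(\cE_\eta\otimes{\rm id})\chi(p,q)=\chi(\eta p,q)\ .
\end{equation}

\section{Minimal entropy production}

We wish to bound $\cD_\pm(\rho)$ from below in terms of $s(\rho)$ and $N(\rho)$.
By \eqref{prod} and \eqref{lsieq}, this is an extremal problem for the function
$K_\rho$, and we need to know which functions can occur.

We use the exponential representation of Krein and of Aronszajn and Donoghue
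\cite{AD}; see also \cite[Chapter 11]{Si}. If $\mu$ is a finite positive measure
on $\R$, there is a measurable $\xi:\R\to[0,1]$ with $\int\xi=\mu(\R)$ such that
\begin{equation}\label{krein}
f(z):=1-\int\frac{\dd\mu(v)}{v-z}=\exp\Big(-\int\frac{\xi(v)}{v-z}\dd v\Big)\ ,
\qquad{\rm Im}\,z>0\ .
\end{equation}
Moreover $\xi(v)=-\frac1\pi\arg f(v+i0)$ almost everywhere, with the argument
taken in $[-\pi,0]$.

\begin{lm}\label{shift}
Let $\Omega=\R\setminus[0,1]$. For each regular $\rho$ there is a measurable
$\zeta:\Omega\to[0,1]$ with $\int_\Omega\zeta\le N(\rho)$ such that
\begin{equation}\label{shifteq}
\log\frac{K_\rho(u)}{\bu}=\int_\Omega\frac{\zeta(v)}{v-u}\dd v\ ,\qquad0<u<1\ .
\end{equation}
\end{lm}

\begin{proof}
For $r\ne1$ put $v(r)=r/(r-1)\in\Omega$. Then
$\cI_\rho(z)=\int_{r\ne1}(r-1)(v(r)-z)^{-1}\dd m(r)$ extends \eqref{profile}
analytically to the upper half-plane. Since $\int(r-1)\dd m=1$,
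\[
-z\,\cI_\rho(z)=1-\int_{r\ne1}\frac{r}{v(r)-z}\dd m(r)\ .
\]
By \eqref{moments}, this has the form \eqref{krein} with $\mu(\R)\le N(\rho)+1$.
The left side is negative on $(0,1)$, so $\xi=1$ there. That interval contributes
the factor $z/(z-1)$ to the exponential in \eqref{krein}. Let $\zeta$ be the
restriction of $\xi$ to $\Omega$. Then $\int_\Omega\zeta=\mu(\R)-1\le N(\rho)$ and
\[
(1-z)\,\cI_\rho(z)=\exp\Big(-\int_\Omega\frac{\zeta(v)}{v-z}\dd v\Big)\ .
\]
Letting $z\to u$ gives \eqref{shifteq}.
\end{proof}

The extremal functions $\zeta$ are indicator functions, as in the classical
moment problem of Markov and Krein. To describe them, put
\[
G(v)=\begin{cases}g(v-1)&v\ge1\ ,\\ g(-v)&v\le0\ ,\end{cases}
\qquad\text{so that}\qquad G'(v)=\int_0^1\frac{\dd u}{v-u}\quad\text{on }\Omega\ .
\]

\begin{defi}[Admissible interval]
Let $N>0$. An interval $I=(v_1,v_2)$ is {\em $(+,N)$-admissible} if
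$v_1<0$, $v_2>1$ and $|I|=N+1$. It is {\em $(-,N)$-admissible} if
$[v_1,v_2]\subset\Omega$ and $|I|=N$. In both cases $|I\cap\Omega|=N$, and we
write $s_I=G(v_2)-G(v_1)$.
\end{defi}

\begin{thm}\label{iso}
Let $\rho$ be regular and let $I=(v_1,v_2)$ be $(\pm,N(\rho))$-admissible. Then
\begin{equation}\label{isoeq}
\cD_\pm(\rho)\ \ge\ \pm|I|\,G'(v_2)-\alpha_I\big(s(\rho)-s_I\big)\ ,
\end{equation}
where $\alpha_I>0$ depends only on $I$, and is continuous in $(v_1,v_2)$.
\end{thm}

\begin{proof}
Let $\zeta_I$ be the indicator function of $I\cap\Omega$, and let $K_I$ be the
function obtained from \eqref{shifteq} with $\zeta_I$ in place of $\zeta$. Direct
integration gives, for both signs,
\[
w(u):=\frac{\ell_\pm(u)}{K_I(u)}=\frac{|v_1-u|}{|v_2-u|}
=\pm\Big(\frac{|I|}{v_2-u}-1\Big)\ .
\]
Hence $w>0$ and $\pm w$ is strictly increasing on $[0,1]$. Also, using
$G(0)=G(1)=0$,
\begin{equation}\label{ref}
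\pm1+\int_0^1w\dd u=\pm|I|\,G'(v_2)\ ,\qquad
\int_0^1\log\frac{K_I(u)}{\bu}\dd u=\int_{I\cap\Omega}G'(v)\dd v=s_I\ .
\end{equation}
The polynomial $\Pi(u)=(v_1-u)(v_2-u)$ has the sign $\mp$ on $[0,1]$. Define
$\alpha=\alpha_I$ by
\begin{equation}\label{alpha}
\int_0^1\frac{w(u)-\alpha}{\Pi(u)}\dd u=0\ .
\end{equation}
Thus $\alpha$ is a weighted average of $w$. It is positive and continuous in
$(v_1,v_2)$, and $\alpha=w(u_0)$ for some $u_0\in(0,1)$.

Let $\delta=\log(K_\rho/K_I)$. Then $\ell_\pm\cI_\rho=we^{-\delta}\ge w-w\delta$.
By Theorem~\ref{lsi} and \eqref{ref}, $\int_0^1\delta\dd u\le s(\rho)-s_I$.
Therefore
\[
\cD_\pm(\rho)\ \ge\ \pm|I|\,G'(v_2)-\alpha\big(s(\rho)-s_I\big)
-\int_0^1(w-\alpha)\,\delta\dd u\ ,
\]
and it remains to show that the last integral is at most zero. By
Lemma~\ref{shift},
\begin{equation}\label{fub}
\int_0^1(w-\alpha)\,\delta\dd u=\int_\Omega(\zeta-\zeta_I)\,h\dd v\ ,\qquad
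h(v):=\int_0^1\frac{w(u)-\alpha}{v-u}\dd u\ .
\end{equation}
The exchange of integrals is justified because $\zeta-\zeta_I$ is bounded and
integrable, while $\int_0^1|v-u|^{-1}\dd u$ has only logarithmic singularities.

To locate the level sets of $h$, we use the identity
\[
\frac1{v-u}-\frac1{v_1-u}+\frac{v-v_1}{\Pi(u)}=\frac{(v-v_1)(v-v_2)}{(v-u)\,\Pi(u)}\ .
\]
Multiply by $w(u)-\alpha$ and integrate. Using \eqref{alpha} on each side, we
obtain
\[
h(v)-h(v_1)=-(v-v_1)(v-v_2)\int_0^1\frac{\pm(w(u)-w(u_0))}{|\Pi(u)|}
\Big(\frac1{v-u}-\frac1{v-u_0}\Big)\dd u\ .
\]
For every $v\in\Omega$, both $\pm w(u)$ and $(v-u)^{-1}$ increase with $u$, so the
integrand is non-negative. It follows that $h\ge h(v_1)$ on $I\cap\Omega$, where
$\zeta\le\zeta_I$, and that $h\le h(v_1)$ on $\Omega\setminus I$, where
$\zeta\ge\zeta_I$. Since $h$ vanishes at infinity, we also have $h(v_1)\ge0$.
Consequently the right side of \eqref{fub} equals
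\[
\int_\Omega(\zeta-\zeta_I)\big(h-h(v_1)\big)\dd v
+h(v_1)\Big(\int_\Omega\zeta\dd v-N(\rho)\Big)\ \le\ 0\ .\qedhere
\]
\end{proof}

\section{The output conditional entropy}\label{sec:output}

Theorem~\ref{iso} can be integrated without loss. The reason is that both
semigroups correspond to the same simple motion of admissible intervals: the left
endpoint stays fixed and the length is rescaled.

\begin{lm}\label{ode}
Let $\rho$ be regular, let $I=(v_1,v_2)$ be $(\pm,N(\rho))$-admissible, and suppose
that $s(\rho)\ge s_I$. Then for all $t\ge0$,
\[
s\big(e^{t\cL_\pm}\rho\big)\ \ge\ G\big(v_1+e^{\pm t}|I|\big)-G(v_1)\ .
\]
\end{lm}

\begin{proof}
Let $\rho_t=e^{t\cL_\pm}\rho$ and $I_t=(v_1,v_1+e^{\pm t}|I|)$. By \eqref{energy},
$I_t$ is $(\pm,N(\rho_t))$-admissible. Moreover
$\frac{\rm d}{{\rm d}t}s_{I_t}=\pm|I_t|\,G'(v_1+|I_t|)$. By Lemma~\ref{bruijn} and
Theorem~\ref{iso}, the locally Lipschitz function $\phi(t)=s(\rho_t)-s_{I_t}$
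satisfies $\phi'\ge-\alpha_{I_t}\phi$ almost everywhere. Hence
$\phi(t)\exp(\int_0^t\alpha_{I_\tau}\dd\tau)$ is non-decreasing, and it is
non-negative at $t=0$.
\end{proof}

\begin{thm}\label{main}
Let $R$ consist of $n$ modes and let $M$ be any quantum system. Let $\rho$ be a
state of $RM$ with $N=N(\rho)<\infty$, and put $s=s(\rho)$.

\smallskip
\noindent{\it (1)} Let $x\in[0,N]$ solve $s=g(N-x)-g(x)$. Then for all
$\kappa\ge1$,
\[
s(\cA_\kappa\rho)\ \ge\ g(\kappa N+\kappa-1-x)-g(x)\ .
\]

\noindent{\it (2)} For all $0<\eta\le1$,
\[
s(\cE_\eta\rho)\ \ge\
\begin{cases}
g(x+\eta N)-g(x)&\text{if } s>0\text{, where } x\ge0\text{ solves } s=g(x+N)-g(x)\ ,\\
0&\text{if } s=0\ ,\\
g(x-\eta N)-g(x)&\text{if } s<0\text{, where } x\ge N\text{ solves } s=g(x-N)-g(x)\ .
\end{cases}
\]

\noindent Each bound is attained for every $n$, every $N\ge0$ and every
$s\in[-g(N),g(N)]$.
\end{thm}

In each case $x$ exists and is unique. This follows from $|s|\le g(N)$ and the
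fact that $g$ is strictly increasing and strictly concave, with $g'(x)\to0$ as
$x\to\infty$.

\begin{proof}
Suppose first that $\rho$ is regular and $|s|<g(N)$. Then $x$ lies in the interior
of its range. For {\it (1)}, apply Lemma~\ref{ode} with $I=(-x,N+1-x)$. For
{\it (2)}, use $I=(x+1,x+1+N)$ if $s>0$ and $I=(-x,N-x)$ if $s<0$. In each of
these cases $s_I=s$, and the conclusion of the lemma is the stated bound. If
$s=0$, then $I=(-x,N-x)$ satisfies $s_I\le s$ for every $x>N$, and we let
$x\to\infty$.

Now let $\rho$ be arbitrary. Let $P_k$ be the spectral projection of $\hN$ onto
$[0,k]$, and let $P_k'$ be finite rank projections on $M$ that increase to the
identity. For large $k$, let $\tilde\rho_k$ be the normalized compression of
$\rho$ by $P_k\otimes P_k'$, and put
\[
\rho_k=\Big(1-\frac1k\Big)\tilde\rho_k+\frac1k\,\theta_1\otimes\frac{P_k'}{\tr[P_k']}\ .
\]
This state is regular when $M$ is replaced by the range of $P_k'$. Its marginal on
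$R$ agrees with $\theta_1/k$ on the range of $\one-P_k$, so it is not thermal, and
hence $|s(\rho_k)|<g(N(\rho_k))$. Thus the theorem holds for $\rho_k$.

We have $\rho_k\to\rho$ in trace norm and $N(\rho_k)\to N$. By \eqref{energy} and
the continuity of the conditional entropy, the input and output values of $s$
converge. In {\it (1)}, and in {\it (2)} with $s\ne0$, the corresponding
parameters $x_k$ are bounded, and so they converge to $x$ by uniqueness. In
{\it (2)} with $s=0$, the bound for $\rho_k$ has modulus at most $|s(\rho_k)|$,
which tends to zero. This proves the inequalities.

For equality, take $n$ copies of a state from Section~\ref{sec:examples}, and use
\eqref{gammaent}, \eqref{closed} and \eqref{chient}. In {\it (1)}, take
$\gamma(N,x)$ with $R=A$ and $M=B$. In {\it (2)}, take $\chi(N,x)$ with $R=A$ and
$M=B$ if $s>0$, and $\gamma(x,N)$ with $R=B$ and $M=A$ if $s<0$. If $s=0$, take a
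coherent state and a trivial memory.
\end{proof}

\begin{remark}
As $N\to\infty$ with $s$ fixed, the two bounds tend to
$\log(\kappa e^s+\kappa-1)$ and $\log(\eta e^s+1-\eta)$. These are the conditional
entropy power inequalities of \cite{DT} for an environment in the vacuum.
\end{remark}

\section{Squashed entanglement}

For the states considered here, the conditional mutual information in \eqref{esq}
is $I(A;B|M)=S(A|M)-S(A|BM)$, and both terms are finite. If $P$ purifies $ABM$,
then $S(A|BM)=-S(A|P)$, and so
\begin{equation}\label{sym}
I(A;B|M)=S(A|M)+S(A|P)\ .
\end{equation}

\begin{thm}\label{squash}
For all $p\ge q\ge0$,
\[
\Esq(\gamma(p,q))=g\Big(\frac{p+q}2\Big)-g\Big(\frac{p-q}2\Big)\ .
\]
\end{thm}

\begin{proof}
Put $E=p-q$ and $\kappa=(p+1)/(E+1)$. Let $\omega_{ABM}$ be any extension of
$\gamma(p,q)$. By \eqref{normal}, the second mode of $U_\kappa^*\omega U_\kappa$ is
in the vacuum, which is a pure state. Hence
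\[
\omega_{ABM}=U_\kappa\big(\rho_{RM}\otimes|0\rangle\langle0|\big)U_\kappa^*\ ,
\]
where $R$ is a single mode and $\rho_R=\theta_E$. Purify $\rho_{RM}$ by a system
$P$. This also purifies $\omega_{ABM}$, and we have
$\omega_{AM}=\cA_\kappa\rho_{RM}$ and $\omega_{AP}=\cA_\kappa\rho_{RP}$.

Consider the state $\rho_{RM}\otimes\rho_{RP}$ of two modes and the memory $MP$.
It has $E$ photons per mode, and its conditional entropy is $S(R|M)+S(R|P)=0$.
Thus Theorem~\ref{main}{\it (1)} applies with $n=2$, $N=E$ and $x=E/2$. Since
$\kappa E+\kappa-1=p$, it gives
\[
\tfrac12\big(S(A|M)+S(A|P)\big)\ \ge\ g(p-E/2)-g(E/2)\ .
\]
By \eqref{sym}, this is the required lower bound.

For the upper bound we use the extension of \cite{TGW}. Start from $\gamma(p,p)$,
and split its second mode by beam splitters into modes $B$, $M$ and $P$ with $q$,
$E/2$ and $E/2$ photons. The result is a pure state. By \eqref{closed}, its
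marginal on $AB$ is $\gamma(p,q)$, and its marginals on $AM$ and $AP$ are both
$\gamma(p,E/2)$. By \eqref{gammaent},
$S(A|M)=S(A|P)=g(p-E/2)-g(E/2)$.
\end{proof}

The {\em energy-constrained squashed entanglement} $\Esq(\Phi,N)$ of a one-mode
channel $\Phi$ is the supremum of $\Esq((\Phi\otimes{\rm id})\varphi)$ over all
pure states $\varphi$ of the input and a reference system, with at most $N$
photons on average in the input \cite{TGW,DSW}.

\begin{thm}\label{channel}
For all $N\ge0$, $0<\eta\le1$ and $\kappa\ge1$,
\begin{align*}
\Esq(\cE_\eta,N)&=g\Big(\frac{(1+\eta)N}2\Big)-g\Big(\frac{(1-\eta)N}2\Big)\ ,\\
\Esq(\cA_\kappa,N)&=g\Big(\frac{(\kappa+1)N+\kappa-1}2\Big)
-g\Big(\frac{(\kappa-1)(N+1)}2\Big)\ .
\end{align*}
Both suprema are attained by the two-mode squeezed vacuum $\gamma(N,N)$.
\end{thm}

\begin{proof}
The right sides are known to be upper bounds; see \cite{TGW} for the attenuator
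and \cite{GEW,DSW} for the amplifier. By \eqref{closed}, the input $\gamma(N,N)$
produces the states $\gamma(N,\eta N)$ and $\gamma(\kappa N+\kappa-1,N)$. By
Theorem~\ref{squash}, these attain the upper bounds.
\end{proof}

\begin{remark}
The quantity $\Esq(\Phi,N)$ is an upper bound on the energy-constrained two-way
assisted secret key capacity of $\Phi$ \cite{TGW,DSW}. Theorem~\ref{channel} shows
that for these two channels no choice of extension, Gaussian or not, can improve
the known bounds of this type. It does not determine the capacity itself.
\end{remark}

\appendix

\section{Proof of Lemma~\ref{bruijn}}\label{app}

Fix $T>0$. For $0\le t\le T$ we have $c\,\sigma_t\le\rho_t\le C\,\sigma_t$, where
$\sigma_t=\theta_{E_t}\otimes\one$ and $E_t$ stays in a compact subset of
$(0,\infty)$. Thus $\rho_t=\sigma_t^{1/2}B_t\sigma_t^{1/2}$ with $\|B_t\|\le C$. It
follows that $\rho_t$ is bounded on $[0,T]$ in each of the norms
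\[
\|X\|_{(k)}=\big\|(\hN+1)^kX(\hN+1)^k\big\|_1\ ,\qquad k=0,1,2,\dots\ .
\]
The equation $\rho_t-\rho_{t'}=\int_{t'}^t\cL_\pm\rho_\tau\dd\tau$ holds entrywise
in the number basis, and $\|\cL_\pm X\|_{(k)}\le C_k\|X\|_{(k+1)}$. Hence
$t\mapsto\rho_t$ is Lipschitz in each of these norms. By the same equation, it is
then continuously differentiable in each of them.

By the operator monotonicity of the logarithm, $\log\rho_t-\log\sigma_t$ is
bounded, uniformly on $[0,T]$. So $-\log\rho_t$ is a multiple of $\hN$ plus a
bounded operator, and $|\tr[X\log\rho_t]|\le C'\|X\|_{(1)}$. The positivity of the
relative entropy gives
\[
-\tr[(\rho_t-\rho_{t'})\log\rho_t]\ \le\ S(\rho_t)-S(\rho_{t'})\ \le\
-\tr[(\rho_t-\rho_{t'})\log\rho_{t'}]\ .
\]
Therefore $S(\rho_t)$ is Lipschitz on $[0,T]$. The left inequality bounds its left
derivative at $t$ from below by $-\tr[(\cL_\pm\rho_t)\log\rho_t]$. The right
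inequality bounds its right derivative from above by the same quantity. Hence
this quantity is the derivative wherever the derivative exists. The marginal on
$M$ does not change, so
\[
\frac{\rm d}{{\rm d}t}s(\rho_t)=-\frac1n\tr[(\cL_\pm\rho_t)\log\rho_t]
\qquad\text{for almost every }t\ .
\]

It remains to evaluate this trace for a regular state $\rho$. Each of the terms in
$\cL_\pm\rho$, multiplied by $\log\rho$, is trace class. In the eigenbasis of
$\rho$, each of their traces is a convergent series whose terms have one sign. We
may therefore rearrange, and we obtain the absolutely convergent integrals
\[
-\frac1n\tr[(\cL_-\rho)\log\rho]=-\int\log r\dd m\ ,\qquad
-\frac1n\tr[(\cL_+\rho)\log\rho]=\int r\log r\dd m\ .
\]
Finally,
\[
\int_0^1\frac{\bu\,(r-1)^2}{\bu r+u}\dd u=r-1-\log r\ ,\qquad
\int_0^1\frac{u\,(r-1)^2}{\bu r+u}\dd u=r\log r-(r-1)\ .
\]
Integrating against $m$, and using Tonelli's theorem and $\int(r-1)\dd m=1$, we
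see that the two expressions above are $\cD_-(\rho)$ and $\cD_+(\rho)$. \qed

\end{document}
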